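# The $KU_G$-local sphere for every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$ we compute $\underline\pi_0L_{KU_G}S_G$ as a Tambara functor, and $\underline\pi_nL_{KU_G}S_G$ as a Mackey functor for all $n\in\mathbb Z$. All extension problems are resolved. In degree zero the answer is an explicit quotient of a partially completed Burnside ring. It need not be finitely generated, and $\underline\pi_{-1}$ need not vanish.

## 1. Introduction

Let $G$ be a finite group. Put
$$L_G=L_{KU_G}S_G,\qquad \Lambda=\pi_0L_{KU}S=\mathbb Z[x]/(2x,x^2),\qquad u=1+x,\qquad \Lambda_p=\mathbb Z_p\otimes\Lambda .$$
Let $A(G)$ be the Burnside ring, with marks $\varphi_H(X)=|X^H|$. Let $J(G)$ be the ideal of elements whose marks at cyclic subgroups vanish.

### 1.1 Previous results

For $G$ a $q$-group with $q$ odd, Bonventre, Guillou and Stapleton [BGS] proved that
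$$\underline\pi_0L_G\cong(\underline A/\underline J)\otimes\Lambda \tag{1.1}$$
as Green functors. They also found the norms when $G$ is cyclic. The following has been proved since.

- Balderrama found the norms for all odd $q$-groups and showed that $L_G$ is a $G$-$E_\infty$-ring for nilpotent $G$ [Ba2]. He had earlier treated $C_2$ at the prime $2$ [Ba1].
- Carawan, Field, Guillou, Mehrle and Stapleton computed all $\underline\pi_nL_G$ for odd $q$-groups [CFGMS].
- Li computed all $\underline\pi_nL_G$ for abelian $G$ [Li]. Li also reduced the $p$-complete problem for nilpotent groups to their Sylow subgroups, and split $KU_G/p$-localization for arbitrary $G$. The main difficulty there is a set of extension problems at $2$: as Szymik [Sz] observed for $C_2\times C_2$, the ideal $J$ can have nonzero image.

To my knowledge these are the best available results. They do not determine the homotopy of $L_G$ for nonabelian $2$-groups or for non-nilpotent groups. Theorems A and C below remove every hypothesis on $G$.

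### 1.2 Degree zero

A group is *$p$-hyperelementary* if it has the form $C\rtimes P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Let $\mathcal Z_p$ be the class of such groups in which $P$ is cyclic. It contains all cyclic groups.

Let $c(G)$ be the number of conjugacy classes of cyclic subgroups of $G$. Let $m_p(G)$ be the number of conjugacy classes of noncyclic subgroups in $\mathcal Z_p$. Then $m_p(G)=0$ if $G$ is nilpotent or $p\nmid|G|$, whereas $m_2(\Sigma_3)=1$.

For a $2$-hyperelementary subgroup $H=C\rtimes P$ and a finite $G$-set $X$, put
$$o_H(X)=|H\backslash X^C|,\qquad d_H(X)=\sum_{O\in H\backslash X^C}\log_2|O| .$$
Extend $\varphi_H$, $o_H$ and $d_H$ linearly to $\widehat A(G)=\widehat{\mathbb Z}\otimes A(G)$. Define
$$\widetilde A(G)=A(G)+\widehat{\mathbb Z}\otimes J(G)\ \subset\ \widehat A(G).$$
Let $I(G)\subset\widehat A(G)\otimes\Lambda$ consist of the elements $a+bx$ satisfying two conditions.

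- **(I1)** For every prime $p$ and every subgroup $H\in\mathcal Z_p$, the $\mathbb Z_p$-component of $\varphi_H(a)$ is zero.
- **(I2)** For every $2$-hyperelementary subgroup $H$, we have $d_H(a)\equiv o_H(b)\pmod 2$.

Condition (I1) implies $I(G)\subset\widetilde A(G)\otimes\Lambda$.

**Theorem A.** *Let $G$ be any finite group.*

1. *There is an isomorphism of Green functors*
$$\underline\pi_0L_G\cong(\underline{\widetilde A}\otimes\Lambda)/\underline I .$$
2. *Additively, $\pi_0^GL_G\cong\mathbb Z^{c(G)}\oplus\bigoplus_p\mathbb Z_p^{m_p(G)}\oplus T$, where $T$ is the elementary abelian $2$-group $\mathcal S_2((T_0)_\psi)(G/G)$ defined in §1.3. For a $2$-group, the rank of $T$ is the number of Galois orbits of irreducible characters of real type.*
3. *$L_G$ is a $G$-$E_\infty$-ring. The resulting Tambara structure is the unique one on the Green functor in (1) such that*
$$N_H^K(u)=u^{[K:H]}\qquad\text{for all }H\le K\le G .$$

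**Corollary B.** *An isomorphism of Green functors (1.1) exists if and only if $4\nmid|G|$ and $m_p(G)=0$ for all $p$.*

### 1.3 All other degrees

Fix a prime $p$. Let $\ell=3$ if $p=2$. Otherwise let $\ell$ be an integer that topologically generates $\mathbb Z_p^\times$. For a $p$-group $P$, let $R=R(P)$ be the complex character ring tensored with $\mathbb Z_p$. Put
$$(\psi v)(g)=v(g^\ell),\qquad (v,w)=\frac1{|P|}\sum_{g}v(g)w(g).$$
A superscript $\psi$ denotes invariants and a subscript $\psi$ denotes coinvariants.

For odd $p$ put $\Pi_m=R^\psi$ for all $m\in\mathbb Z$. For $p=2$ we make the following definitions.

- An irreducible character has *type $m$* if it is of real type and $m$ is even, or of quaternionic type and $m$ is odd.
- $R_m\subset R$ is spanned by the real representations if $m$ is even, and by the quaternionic representations if $m$ is odd.
- $T_m=R_m/\{v+\bar v:v\in R\}$. The irreducibles of type $m$ form an $\mathbb F_2$-basis.
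- For $H\le P$, the $\Lambda_2$-linear map $\delta_H:A(P)\otimes\Lambda_2\to\Lambda_2$ is given by $\delta_H(X)=\sum_{Hy\in H\backslash X}u^{\log_2|H_y|}$.
- For even $m$, put $\Pi_m(P)=(A(P)\otimes\Lambda_2)/\bigcap_H\ker\delta_H$ and $\langle a,a'\rangle=\delta_P(aa')$.
- For odd $m$, put
$$\Pi_m(P)=\{a\in\Pi_0(P\times Q_8):\delta_H(a)=0\text{ for all }H\supseteq 1\times Z(Q_8)\}$$
and $\langle a,a'\rangle=\delta_{P\times Q_8}(aa')$.

Let $\rho_m=1$ for even $m$, and let $\rho_m$ be the $2$-dimensional irreducible character of $Q_8$ for odd $m$. We will see that the permutation character of $a\in\Pi_m$, taken with $x\mapsto0$, has the form $\chi(a)\rho_m$ with $\chi(a)\in R_m$. Let $U_m\subset R\oplus\Pi_m$ consist of the pairs $(b,a)$ such that
$$(3^{2m+1}\psi-1)^{-1}(b-\bar b)+\tfrac12\chi(a)\in R,\qquad
\langle a,a'\rangle+x\,(b,\chi(a'))\in2\Lambda_2\ \text{ for all }a'\in\Pi_m. \tag{1.2}$$

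For $n\ne0$ define $M_{n,p}$ by this table.

| $p$ | $n$ | $M_{n,p}$ |
|---|---|---|
| odd | $2k-1$ | $R/(\ell^k\psi-1)$ |
| odd | $2k$ | $0$ |
| $2$ | $4m-1$ | $R_m/(3^{2m}\psi-1)$ |
| $2$ | $4m$ | $(T_m)_\psi$ |
| $2$ | $4m+1$ | $(R\oplus\Pi_m)/U_m$ |
| $2$ | $4m+2$ | $T_m^\psi$ |

The proofs show that restriction and induction, of characters and of finite sets, make $M_{n,p}$ and $\Pi_m$ into Mackey functors on $p$-groups.

Any such functor $M$ gives a $G$-Mackey functor as follows. On a finite $W$-set $Z$ with $p$-group stabilizers, put $M(Z)=\bigoplus_{Wz}M(W_z)$. For a finite $G$-set $Y$ put
$$\mathcal S_p(M)(Y)=\prod_{(C)}\operatorname{eq}\Big(M(Y^C\times W_C/P_C)\rightrightarrows M(Y^C\times W_C/P_C\times W_C/P_C)\Big).$$
Here $(C)$ runs over the conjugacy classes of cyclic subgroups of order prime to $p$, $W_C=N_G(C)/C$, and $P_C$ is a Sylow $p$-subgroup of $W_C$. Thus $\mathcal S_p(M)(G/G)$ is the product of the groups of stable elements in the $M(P_C)$.

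Let $e\in\mathbb Q\otimes A(G)$ be the idempotent with marks $1$ at cyclic subgroups and $0$ elsewhere. Put $\Omega_p=\mathcal S_p(\Pi_1)$. Let $\Omega_p^{\rm cyc}\subset\Omega_p$ be the preimage of $e(\mathbb Q\otimes\Omega_p)$.

**Theorem C.** *For every finite group $G$ there are isomorphisms of Mackey functors*
$$\underline\pi_nL_G\cong\bigoplus_p\mathcal S_p(M_{n,p})\qquad(n\ne0,-1,-2),$$
$$\underline\pi_{-1}L_G\cong\bigoplus_p\operatorname{Hom}_{\mathbb Z_p}(\Omega_p/\Omega_p^{\rm cyc},\mathbb Z_p),\qquad
\underline\pi_{-2}L_G\cong\bigoplus_p\operatorname{Hom}_{\mathbb Z_p}(\Omega_p^{\rm cyc},\mathbb Q_p/\mathbb Z_p).$$
*Duals are taken levelwise and exchange restriction with transfer. In particular, $\pi_{-1}^GL_G\cong\bigoplus_p\mathbb Z_p^{m_p(G)}$.*

For example,
$$\pi_0^{\Sigma_3}L_{\Sigma_3}\cong\mathbb Z^3\oplus\mathbb Z_2\oplus(\mathbb Z/2)^4,\qquad\pi_{-1}^{\Sigma_3}L_{\Sigma_3}\cong\mathbb Z_2,\qquad\pi_{-2}^{Q_8}L_{Q_8}\cong(\mathbb Q/\mathbb Z)^5\oplus\mathbb Z/2 .$$

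Lemma 9.1 of [BGS] asserts that $\mathbb Q\otimes L_G\simeq H(\mathbb Q\otimes\underline A/\underline J)$ for all finite $G$. Our theorems show that this holds exactly when all $m_p(G)$ vanish. That includes all nilpotent groups, so the earlier computations are unaffected.

The main idea is that $K(1)$-local integration over subgroups gives a complete set of invariants for $p$-groups. The Carmeli–Yuan formula for the cardinality of $BC_2$ then turns these invariants into orbit counts.

## 2. Background on $K(1)$-local cochains

Fix $p$. Let $\mathbf 1$ be the $K(1)$-local sphere, so that $\pi_0\mathbf 1=\Lambda_p$. Tensor products of $K(1)$-local spectra are $K(1)$-localized. For a finite group $W$ put $D(W)=\mathbf 1^{BW}$. An element of $\pi_0D(W)$ is a unit if its restriction to a point is a unit.

Let $\mathbf K$ be the $p$-completion $\widehat{KU}$ if $p$ is odd, and the $2$-completion $\widehat{KO}$ if $p=2$. The letter $P$ always denotes a $p$-group. We use five known results.

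**(F1)** [Bo, §4] There is a fibre sequence $\mathbf 1\to\mathbf K\xrightarrow{\psi^\ell-1}\mathbf K$. At $p=2$ its boundary map satisfies $\partial\eta=x$. Writing $O_n=\pi_n\mathbf K^{BP}$, we obtain natural exact sequences
$$0\to(O_{n+1})_\psi\xrightarrow{\ \partial\ }\pi_nD(P)\to O_n^\psi\to0. \tag{2.1}$$
The map $\partial$ is $\pi_0D(P)$-linear.

**(F2)** [AS] We have $\pi_*\widehat{KU}^{BP}=R[\beta^{\pm1}]$, and $\psi^\ell(v\beta^k)=\ell^k\psi(v)\beta^k$. At $p=2$, the module $O_*$ has one summand $\pi_*\widehat{KO}$, $\pi_*\widehat{KU}$ or $\pi_*\Sigma^4\widehat{KO}$ for each irreducible real representation of real, complex or quaternionic type. Hence
$$O_{4m}=R_m\beta^{2m},\qquad O_{4m+1}=\eta O_{4m}\cong T_m,\qquad O_{4m+2}=r(R\beta^{2m+1}),\qquad O_{4m+3}=0 .$$
Here $r$ is realification, and $r(\beta)=\eta^2$. The torsion subgroup of $O_{4m+2}$ is $\eta^2O_{4m}\cong T_m$.

**(F3)** [HL, CSY] A map $f:Y\to Y'$ of finite groupoids has integration maps $f_!:E^Y\to E^{Y'}$, natural in the $K(1)$-local spectrum $E$. They respect composition, satisfy base change and the projection formula, and agree with the usual transfer for coverings. Moreover $E^Y\simeq E\otimes\mathbf 1^Y$. We write $\int_Y$ for integration to a point, and $|Y|=\int_Y1\in\Lambda_p$.

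**(F4)** We have $|BC_p|=u$ in $\Lambda_p$. For odd $p$ this says $|BC_p|=1$ [CSY]. For $p=2$ it is a theorem of Carmeli and Yuan [CY].

**(F5)** Every rational representation of $P$ is a virtual permutation representation [Ri, Se]. The rational Schur index of an irreducible character of $P$ is $2$ if the character is of quaternionic type, and $1$ otherwise [Ro]. Hence $\mathbb Z_p\otimes A(P)\to O_0^\psi$ is onto. At $p=2$ this uses that $3$ and $-1$ generate $(\mathbb Z/2^k)^\times$.

The following consequences are known; we include the short proof.

**Lemma 2.1.**

1. *If $q:P\to P/Z$ is the quotient by a central subgroup of order $p$, then $q_!q^*=u$. Hence $|BP|=u^{\log_p|P|}$.*
2. *For $v,w\in R$ we have $\int_{BP}vw=(v,w)$.*

*Proof.* (1) The map $q_!q^*$ is multiplication by $q_!(1)$. This element restricts to $u$ at a point, so it is a unit and $q^*$ is injective. Since $P\times_{P/Z}P\cong P\times Z$, base change gives $q^*q_!(1)=u$. Thus $q_!(1)=u$, and $|BP|=u\,|B(P/Z)|$.

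(2) The linear functionals $\int_{BP}$ and $(-,1)$ are invariant under all Adams operations prime to $p$, hence under the Galois group. Both take the value $1$ on the character of each $P/H$. These characters rationally span the Galois invariants, so the functionals agree. ∎

## 3. Degree zero for $p$-groups

Let $h:A(W)\otimes\Lambda_p\to\pi_0D(W)$ be the ring map sending $[W/H]$ to $\operatorname{tr}_H^W(1)$. It commutes with restriction, transfer and inflation.

**Proposition 3.1.** *For a $p$-group $P$, the map $h$ is onto and induces $\Pi_0(P)\cong\pi_0D(P)$. Its kernel consists of the $a+bx$ such that $\chi(a)=0$ and, if $p=2$, such that $d_H(a)\equiv o_H(b)\pmod 2$ for all $H\le P$. The torsion subgroup of $\pi_0D(P)$ is zero for odd $p$, and is $(T_0)_\psi$ for $p=2$.*

*Proof.* For odd $p$ this follows from (2.1) and (F5). Let $p=2$. Then (2.1) reads
$$0\to(T_0)_\psi\xrightarrow{\ v\mapsto\partial(\eta v)\ }\pi_0D(P)\xrightarrow{\ \chi\ }R_0^\psi\to0, \tag{3.1}$$
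which identifies the torsion.

*The kernel.* Define $\delta_H=\int_{BH}\circ\operatorname{res}_H$ on $\pi_0D(P)$. By Lemma 2.1, $\delta_H\circ h$ is the map $\delta_H$ of §1.3. Since $u^k=1+kx$,
$$\delta_Hh(a+bx)=u^{\log_2|H|}\big(o_H(a)+(d_H(a)+o_H(b))x\big). \tag{3.2}$$
Integration commutes with $\partial$ and $\eta$, so
$$\delta_H\,\partial(\eta v)=x\dim v^H. \tag{3.3}$$

We claim that the $\delta_H$ are jointly injective. Suppose they all vanish on $w$. Then $\chi(w)$ is Galois invariant and orthogonal to all permutation characters, so it is zero. Hence $w=\partial(\eta v)$, where $v$ is a sum of real-type irreducibles from distinct Galois orbits. By (3.3), $v$ has even inner product with every virtual permutation character. If $v\ne0$, the Galois orbit sum of one of its constituents has inner product $1$ with $v$. That sum is a virtual permutation character by (F5), a contradiction. So $w=0$.

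The description of the kernel now follows from (3.2), because all $o_H(a)$ vanish exactly when $\chi(a)=0$.

*Surjectivity.* By (F5) and (3.1), it suffices to show that $\partial(\eta v)\in\operatorname{im}h$ for each irreducible $v$ of real type. We use induction on $|P|$.

If $|P|\le2$, then $v=\chi(a)$ for some $a\in A(P)$, and $\partial(\eta v)=h(ax)$. If $v$ is not faithful, use inflation.

Suppose $v$ is faithful and $P$ has a noncyclic abelian normal subgroup. The restriction of $v$ to that subgroup is not isotypic over $\mathbb R$, since an irreducible real representation of an abelian group has cyclic image. By Clifford theory, $v$ is induced from a real representation of a proper subgroup, and we use transfer.

In the remaining case $P$ is cyclic, dihedral of order at least $16$, semidihedral or generalized quaternion [Go, Theorem 5.4.10]. Since $|P|>2$ and $P$ has a faithful irreducible of real type, it is dihedral. Let $s,t$ be nonconjugate reflections and let $z$ be the central involution. Consider the standard dihedral Brauer relation (see [BD])
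$$\Theta=[P/\langle s\rangle]-[P/\langle s,z\rangle]-[P/\langle t\rangle]+[P/\langle t,z\rangle].$$
The character of $[P/\langle s\rangle]-[P/\langle s,z\rangle]$ is the sum of the faithful irreducibles, and the same holds for $t$. So $\chi(\Theta)=0$. The faithful irreducibles form one Galois orbit. Therefore
$$h(\Theta)=k\,\partial(\eta v)+\partial(\eta v')$$
with $k\in\mathbb F_2$ and $v'$ inflated from $P/\langle z\rangle$. It remains to show that $k=1$.

Put $H=\langle s,z\rangle$ and apply $\delta_{\langle s\rangle}-\delta_H$. By (3.2) and (3.3),
$$k\equiv d_{\langle s\rangle}(\Theta)-d_H(\Theta)\pmod 2.$$
The first term is $\frac12(\varphi_1(\Theta)-\varphi_{\langle s\rangle}(\Theta))=0$. For the second, $z$ acts freely on $P/\langle s\rangle$ and on $P/\langle t\rangle$. Dividing by $z$ is therefore a bijection on $H$-orbits that halves each orbit. Hence
$$d_H(\Theta)=o_H(P/\langle s,z\rangle)-o_H(P/\langle t,z\rangle).$$
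These two sets have the same size, and $z$ acts trivially on both. The reflection $s$ has two fixed points on the first and none on the second. So $d_H(\Theta)=1$ and $k=1$. ∎

## 4. From $p$-groups to $G$

The spectrum $\Phi^HKU_G$ is zero unless $H$ is cyclic. For $H$ cyclic of order $n$, it is a $KU$-module with homotopy $\mathbb Z[\zeta_n,1/n][\beta^{\pm1}]$ [tD, 7.7.7]. Consequently
$$Z\text{ is }KU_G\text{-acyclic}\iff\Phi^CZ\text{ is }KU[1/|C|]\text{-acyclic for every cyclic }C\le G. \tag{4.1}$$
Likewise, $Z$ is $KU_G/p$-acyclic exactly when $\Phi^CZ$ is $K(1)$-acyclic for every cyclic $C$ of order prime to $p$.

By (4.1), the map $S_G\to\operatorname{inf}L_{KU}S$ is a $KU_G$-equivalence. This gives a ring map $\operatorname{inf}L_{KU}S\to L_G$, and so a map of Green functors $\underline A\otimes\Lambda\to\underline\pi_0L_G$. Restriction and induction both preserve acyclics, so these localizations commute with restriction to subgroups.

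### 4.1 The $p$-complete pieces

Let $C$ be cyclic of order prime to $p$. The symmetric monoidal functor
$$F_C=L_{K(1)}\Phi^C:\mathrm{Sp}^G\to\operatorname{Fun}(BW_C,\mathrm{Sp}_{K(1)})$$
has a right adjoint. Its value on the unit is the ring spectrum
$$E_C=G_+\wedge_{N_G(C)}\big(\widetilde E\mathcal F[C]\wedge\operatorname{inf}F(EW_{C+},\mathbf 1)\big),$$
where $\mathcal F[C]$ is the family of subgroups not containing $C$. Put $E_p=\prod_{(C)}E_C$. The first assertion below is the case of the sphere in Li's splitting theorem [Li].

**Proposition 4.1.** *The unit $S_G\to E_p$ is the $KU_G/p$-localization. Moreover $\underline\pi_nE_p\cong\mathcal S_p(\pi_nD)$.*

*Proof.* Each $F_C$ kills $KU_G/p$-acyclics, so $E_p$ is local by adjunction.

Let $C'$ be cyclic of order prime to $p$. By the double coset formula, $\Phi^{C'}E_C$ is a sum of spectra $\Phi^{C''/C}F(EW_{C+},\mathbf 1)$. The sum runs over the cosets $gN_G(C)$ for which $C''=g^{-1}C'g$ contains $C$. If $C''\neq C$, the summand vanishes, because $|C''/C|$ is invertible in $\mathbf 1$ and so the Tate construction is zero.

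Thus $\Phi^{C'}E_C=0$ unless $C'$ is conjugate to $C$, and the unit on $\Phi^CE_C$ is $S\to\mathbf 1$. This proves the first assertion.

By adjunction, for a finite $G$-set $Y$,
$$\underline\pi_nE_p(Y)=\prod_{(C)}\pi_n\mathbf 1^{(Y^C)_{hW_C}}. \tag{4.2}$$
Fix $C$ and put $W=W_C$ and $V=W/P_C$. Since $p\nmid|V|$, the class $[V]$ is a unit in $\pi_0D(W)$. For a finite $W$-set $Z$ and the projection $f:Z\times V\to Z$, the composite $f_!f^*=[V]$ is therefore invertible. So $f^*$ is injective and $f_!$ is onto.

If the two pullbacks of a class $w$ to $Z\times V\times V$ agree, base change gives $f^*f_!w=[V]w$. Hence $w\in\operatorname{im}f^*$. This identifies (4.2) with $\mathcal S_p(\pi_nD)(Y)$. ∎

In particular $\pi_0^GE_p=\prod_{(C)}\pi_0D(W_C)$. The $C$-component of a class $S_G\to L_G$ is obtained by applying $F_C$ and identifying $F_CL_G$ with $\mathbf 1$ through the unit. So a $G$-set $X$ has components $h(X^C)$, and $x$ has all components equal to $x$.

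Put $\widehat L=\prod_pE_p$.

**Proposition 4.2.** *The map of Green functors $\underline{\widehat A}\otimes\Lambda\to\underline\pi_0\widehat L$ is onto, with kernel $\underline I$.*

*Proof.* It suffices to work at level $G$ and at one prime $p$.

Restriction from $\pi_0D(W_C)$ to a Sylow subgroup is injective. The $p$-subgroups of $W_C$ are the quotients $H/C$ with $H=C\rtimes P$ a $p$-hyperelementary subgroup. Such a quotient is cyclic exactly when $H\in\mathcal Z_p$. So Proposition 3.1 identifies the kernel with the conditions (I1) at $p$, together with (I2) if $p=2$.

Transfer from a Sylow subgroup is onto. By Proposition 3.1, $\pi_0D(W_C)$ is therefore spanned over $\Lambda_p$ by the classes of $N_G(C)/H$, with $H$ as above. Every subgroup of $H$ of order prime to $p$ lies in $C$. Hence $(G/H)^C=N_G(C)/H$, and the $C'$-component of $G/H$ vanishes unless $C'$ is subconjugate to $C$. By induction on $|C|$, the image contains every factor $\pi_0D(W_C)$. ∎

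### 4.2 Assembly

Let $E_0=e(\mathbb Q\otimes S_G)$. This is an idempotent ring spectrum, with homotopy $\mathbb Q\otimes\underline A/\underline J$ concentrated in degree zero.

**Lemma 4.3.** *$L_G$ is the pullback of $\widehat L\to E_0\wedge\widehat L\leftarrow E_0$.*

*Proof.* By (4.1), smashing with $E_0$ kills every $KU_G$-acyclic, so $E_0$-modules are local. Thus the pullback $L'$ is local.

Let $Z$ be the cofibre of $S_G\to L'$. For each $p$, the map $L'\to E_p$ is an equivalence mod $p$. Hence $KU_G\wedge Z/p=0$ for all $p$, and $KU_G\wedge Z$ is rational. Since $\mathbb Q\otimes KU_G\simeq KU_G\wedge E_0$, we get $KU_G\wedge Z\simeq KU_G\wedge E_0\wedge Z$. Finally $E_0\wedge L'\simeq E_0$, so $E_0\wedge Z=0$. ∎

For $k\neq0$ the operator $\ell^k\psi-1$ is invertible on $\mathbb Q\otimes R$, since $\psi$ has finite order. By (2.1), $\pi_n^GE_p$ is therefore finite for $n\ne0,-1$. For $p\nmid|G|$ it is a sum of copies of $\pi_n\mathbf 1$, and so it vanishes for large $p$. Hence
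$$\pi_n^G\widehat L\text{ is finite and }\pi^G_n(E_0\wedge\widehat L)=0\qquad\text{for }n\ne0,-1. \tag{4.3}$$

**Proof of Theorem A(1) and (2).** Proposition 4.2 gives $\underline\pi_0(E_0\wedge\widehat L)=\mathbb Q\otimes\widehat{\mathbb Z}\otimes\underline A/\underline J$. Lemma 4.3 and (4.3) then give an exact sequence
$$0\to\underline\pi_0L_G\to\frac{\underline{\widehat A}\otimes\Lambda}{\underline I}\oplus(\mathbb Q\otimes\underline A/\underline J)\to\mathbb Q\otimes\widehat{\mathbb Z}\otimes\underline A/\underline J\to0. \tag{4.4}$$
The last map is onto because $\mathbb Q+\widehat{\mathbb Z}=\mathbb Q\otimes\widehat{\mathbb Z}$.

The group $A/J$ is free, and $\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$. So the map of Green functors $\underline\pi_0L_G\to\underline\pi_0\widehat L$ is injective. Its image consists of the classes $a+bx$ for which $a$ maps into $A/J\subset\widehat{\mathbb Z}\otimes A/J$. This condition says that $a\in\widetilde A$, which proves (1).

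It follows that $\pi_0^GL_G$ maps onto $A(G)/J(G)\cong\mathbb Z^{c(G)}$, with kernel
$$\prod_p\ker\big(\pi_0^GE_p\to\mathbb Z_p\otimes A(G)/J(G)\big).$$
By Proposition 4.2, the $p$-th factor is a finitely generated $\mathbb Z_p$-module of rank $m_p(G)$. Its torsion is that of $\pi_0^GE_p$, which is given by Propositions 3.1 and 4.1. This proves (2). ∎

**Proof of Corollary B.** Suppose (1.1) holds. Finite generation forces all $m_p(G)=0$. If $4$ divides $|G|$, then $G$ contains $C_4$ or $V=C_2\times C_2$. At level $C_4$ the torsion has rank $2$, while (1.1) predicts $3$. At level $V$, the element
$$[V/1]-\sum_{|C|=2}[V/C]+2[V/V]\in J(V)$$
has $d_V=2-3$, which is odd. So its image in $\pi_0^VL_G$ is nonzero. Both cases contradict (1.1).

Conversely, assume the two conditions. They pass to subgroups, so we work at level $G$. Every subgroup occurring in (I1) or (I2) is now cyclic, and $J(G)$ restricts to zero on cyclic subgroups. So Theorem A(1) gives a surjection $A(G)/J(G)\otimes\Lambda\to\pi_0^GL_G$.

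At $p=2$ each $P_C$ has order at most $2$, so all elements are stable and $C$ contributes $|P_C|$ to the rank of $T$. This is also the number of conjugacy classes of cyclic subgroups whose odd part is conjugate to $C$. Source and target are thus both isomorphic to $(\mathbb Z\oplus\mathbb Z/2)^{c(G)}$, and the surjection is an isomorphism. ∎

## 5. Norms

For $a\in\pi_0\mathbf 1$, let $\mathcal P_n(a)\in\pi_0D(\Sigma_n)$ be the class of the $\Sigma_n$-equivariant map $a^{\otimes n}$.

**Lemma 5.1.** *$\mathcal P_n(u)=u^n$.*

*Proof.* For odd $p$ we have $u=1$, so let $p=2$. By [CSY, §4.2],
$$\int_{BC_2}\mathcal P_2(|BC_2|)=|B(C_2\wr C_2)|.$$
Hence $\delta_{C_2}\mathcal P_2(u)=u^3=u$. Also $\delta_1\mathcal P_2(u)=u^2=1$. These are the values of $\delta_{C_2}$ and $\delta_1$ on $1$, so $\mathcal P_2(u)=1$ by Proposition 3.1.

Taking tensor powers shows that $\mathcal P_n(u)$ and $u^n$ have the same restriction to $\Sigma_2\wr\Sigma_{\lfloor n/2\rfloor}$. This subgroup has odd index, so restriction to it is injective. ∎

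**Proof of Theorem A(3).**

*Existence.* We argue as in [BGS, §10]. By [HH, Hi], it suffices that each norm $N_H^K$ send $KU_H$-acyclics to $KU_K$-acyclics. For $C\le K$ cyclic, $\Phi^CN_H^KZ$ is a smash product of spectra $\Phi^{C'}Z$, with $C'$ cyclic of order dividing $|C|$. The claim follows from (4.1).

*The formula.* We may assume $K=G$. Put $X=G/H$ and $Y=L_{KU}S$, and write $Y^{\wedge X}=N_H^G(\operatorname{inf}Y)$. The class $N_H^G(u)$ is the composite
$$S_G\xrightarrow{u^{\wedge X}}Y^{\wedge X}\xrightarrow{\ \kappa\ }L_G,$$
where $\kappa$ is induced by $\operatorname{inf}Y\to L_H$ and the norm multiplication. The composite $\kappa\circ1^{\wedge X}$ is the unit.

Fix $p$ and a cyclic subgroup $C$ of order prime to $p$. The relative norm diagonal [ABGHLM, §2], applied to each $N_G(C)$-orbit of $X$, gives a $W_C$-equivariant equivalence
$$\Phi^C(Y^{\wedge X})\simeq Y^{\wedge C\backslash X},$$
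natural in $Y$. Thus $F_C(1^{\wedge X})$ is an equivalence, and $F_C(\kappa)$ is its inverse.

The $C$-component of $N_H^G(u)$ is therefore the pullback of $\mathcal P_n(u)$ along $W_C\to\Sigma_n$, where $n=|C\backslash X|$. By Lemma 5.1 it equals $u^n$. For odd $p$ this is $1$. For $p=2$ the group $C$ has odd order, so $n\equiv|X|\pmod2$. In both cases it is the component of $u^{|X|}$. Since $\pi_0^GL_G\to\pi_0^G\widehat L$ is injective, the formula follows.

*Uniqueness.* Given a finite $H$-set $X$ and an invariant function $s:X\to\{1,u\}$, put $[X,s]=\sum_{O\in H\backslash X}s(O)[O]$. In any Tambara structure satisfying our formula, the distributive law [Ta] gives
$$N_H^K[X,s]=\Big[\operatorname{Map}_H(K,X),\ f\mapsto\prod_{Hk\in H\backslash K}s(f(k))\Big].$$

By Theorem A(1), every element of $\pi_0^HL_G$ is congruent to some $[X,s]$ modulo any given positive integer. The norm is a polynomial map of degree at most $d=[K:H]$. So congruence modulo $n\cdot d!$ implies congruence of norms modulo $n$. By Theorem A(2), $\bigcap_n n\,\pi_0^KL_G=0$. The displayed formula therefore determines all norms. ∎

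## 6. The remaining degrees

### 6.1 An invertible spectrum from $Q_8$

Let $p=2$. Put $\mathcal E_m=\mathbf 1$ for even $m$. For odd $m$, let $\mathcal E_m$ be the fibre of
$$q_!:D(Q_8)\to D(Q_8/Z(Q_8)).$$
By Lemma 2.1(1), $q_!$ is split by $uq^*$, naturally in the coefficient spectrum. For $H\supseteq Z=1\times Z(Q_8)$ we have $\delta_H=\delta_{H/Z}\circ q_!$. So Proposition 3.1 gives
$$\pi_0\mathcal E_m^{BP}=\Pi_m(P).$$

On characters, $q_!$ is adjoint to inflation by Lemma 2.1(2), so it takes $Z$-invariants. Its kernel on $R(P\times Q_8)$ is therefore $R(P)\rho_m$. A character $v\rho_m$ lies in $R_0$ exactly when $v\in R_m$. Thus (3.1) gives, for every $m$, an exact sequence
$$0\to(T_m)_\psi\xrightarrow{\ v\mapsto\partial(\eta v\rho_m)\ }\Pi_m\xrightarrow{\ \chi\ }R_m^\psi\to0. \tag{6.1}$$
By (F2), $\widehat{KO}\otimes\mathcal E_m$ is the free $\widehat{KO}$-module on the class $\omega=\rho_m\beta^{2m}$ of degree $4m$.

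Multiplication, followed by $\int_{BQ_8}$ when $m$ is odd, defines a pairing
$$*:\mathcal E_m\otimes\mathcal E_m\to\mathbf 1.$$
Since $(\rho_m,\rho_m)=1$, this is an equivalence after tensoring with $\widehat{KU}$, and hence an equivalence. We have $\langle a,a'\rangle=\int_{BP}a*a'$.

The automorphism group of the invertible object $\mathcal E_m^{\otimes3}$ is abelian, so a $3$-cycle acts trivially on it. Therefore
$$(a*a')\,a''=a\,(a'*a'') \tag{6.2}$$
for $a\in\pi_*\mathcal E_m^{BP}$ and $a',a''\in\Pi_m$.

We write $X/p^\infty$ for the cofibre of $X\to X[1/p]$.

### 6.2 The table

**Proposition 6.1.** *For $n\ne0$ we have $\pi_nD\cong M_{n,p}$ as Mackey functors on $p$-groups.*

*Proof.* For $n\neq0$, the group $O_n^\psi$ is torsion. So every row of the table except $n=4m+1$ follows directly from (2.1) and (F2). Let $p=2$ and $n=4m+1$.

*Step 1: the group $\pi_n\mathcal E_m$.* By (F1), it has order $4$. It is generated by $\partial(\eta^2\omega)$ and any lift $\mu$ of $\eta\omega$. Moreover $x\mu=\partial(\eta^2\omega)$.

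We have $(\psi^3-1)\omega=N\omega$ with $N=3^{2m}-1\in8\mathbb Z_2$. So $\omega$ induces a map to $\mathcal E_m$ from the fibre of multiplication by $N$ on the $2$-complete sphere $S^{4m}$. Since $4\mid N$, the class $\eta$ lifts to an element of order $2$ in that fibre. We may therefore choose $\mu$ with $2\mu=0$. Then $\pi_n\mathcal E_m$ is free over $\Lambda_2/2$ on $\mu$.

*Step 2: generators.* Define a map of Mackey functors
$$\theta:R\oplus\Pi_m\to\pi_nD,\qquad\theta(b,a)=\partial r(b\beta^{2m+1})+\mu*a .$$
The first summand maps onto $\operatorname{im}\partial$. The image of $\mu*a$ in $O_n^\psi=T_m^\psi$ is the class of $\chi(a)$. The group $T_m^\psi$ is spanned by Galois orbit sums, and these lift to $\Pi_m$ by (6.1). So $\theta$ is onto.

*Step 3: two invariants.* The groups $\pi_nD(P)$ and $\pi_{n+1}D(P)$ are finite. So we can define the complex $e$-invariant
$$e_{\mathbb C}:\pi_nD(P)\cong\pi_{n+1}(D(P)/2^\infty)\to\pi_{n+1}(\widehat{KO}^{BP}/2^\infty)\to\pi_{n+1}(\widehat{KU}^{BP}/2^\infty)=R\otimes\mathbb Q_2/\mathbb Z_2 .$$
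By Wood's cofibre sequence $\Sigma KO\xrightarrow{\eta}KO\to KU$, the kernel of the last arrow is $\eta\cdot\pi_n(\widehat{KO}^{BP}/2^\infty)$. This group is zero, because $O_n$ is torsion and $O_{n-1}$ is torsion-free.

The same construction applies to $\mathcal E_m$. There $\mu$ maps to $\eta\omega\ne0$, so $e_{\mathbb C}(\mu)$ is the element $\frac12\rho_m$ of order $2$.

Apply $X\to X[1/2]\to X/2^\infty$ to the fibre sequence (F1). The resulting $3\times3$ diagram shows that $e_{\mathbb C}(\partial w)$ is the complexification of $\pm(\psi^3-1)^{-1}w$. The complexification of $r(b\beta^{2m+1})$ is $(b-\bar b)\beta^{2m+1}$. Hence
$$e_{\mathbb C}\theta(b,a)=\pm(3^{2m+1}\psi-1)^{-1}(b-\bar b)+\tfrac12\chi(a). \tag{6.3}$$

For $a'\in\Pi_m$, the second invariant is $w\mapsto\int_{BP}wa'\in\pi_n\mathcal E_m$. Using (6.2) and $r(\rho_m\beta^{2m+1})=\eta^2\omega$, we find
$$\int_{BP}\theta(b,a)\,a'=\big(x\,(b,\chi(a'))+\langle a,a'\rangle\big)\mu. \tag{6.4}$$

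*Step 4: the invariants are jointly injective.* Suppose $e_{\mathbb C}(w)=0$. By Step 3, the corresponding class in $\pi_{n+1}(D(P)/2^\infty)$ maps to zero in $\pi_{n+1}(\widehat{KO}^{BP}/2^\infty)$. So it is the boundary of an element of
$$\pi_{n+2}(\widehat{KO}^{BP}/2^\infty)\cong\operatorname{tors}O_{n+1}\cong T_m.$$
Thus $w=\theta(b,0)$, where $b$ is a sum of type $m$ irreducibles from distinct Galois orbits. If $b\ne0$, use (6.1) to choose $a'$ with $\chi(a')$ equal to the orbit sum of one constituent. Then (6.4) equals $x\mu\ne0$.

So $\ker\theta$ is defined by the vanishing of (6.3) and (6.4). The sign in (6.3) is irrelevant, since $\frac12\chi(a)$ has order at most $2$. These are the conditions (1.2), and $\ker\theta=U_m$. ∎

### 6.3 Duality in degree $-1$

Write $M^\vee=\operatorname{Hom}_{\mathbb Z_p}(M,\mathbb Q_p/\mathbb Z_p)$.

**Proposition 6.2.** *There is an isomorphism of Mackey functors $\underline\pi_{-1}(E_p/p^\infty)\cong\Omega_p^\vee$.*

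*Proof.* Let $\mathcal E=\mathbf 1$ for odd $p$, and $\mathcal E=\mathcal E_1$ for $p=2$. The Adams operation acts trivially on $\pi_0((\mathbf K\otimes\mathcal E)/p^\infty)\cong\mathbb Q_p/\mathbb Z_p$. So $\partial$ embeds this divisible group in $\pi_{-1}(\mathcal E/p^\infty)$. Choose a retraction $\lambda$.

For each finite groupoid $Y$ we obtain a pairing
$$\pi_{-1}(\mathbf 1^Y/p^\infty)\times\pi_0\mathcal E^Y\to\mathbb Q_p/\mathbb Z_p,\qquad(w,a)\mapsto\lambda\int_Ywa .$$
By the projection formula, restriction and transfer are adjoint under this pairing. By (4.2) and the Sylow retraction in the proof of Proposition 4.1, which also applies with coefficients in $\mathcal E$, it suffices to prove that the pairing is perfect for $Y=BP$.

For odd $p$, it is the pairing of $R_\psi\otimes\mathbb Q_p/\mathbb Z_p$ with $R^\psi$ induced by $(-,-)$. This is perfect.

For $p=2$, (F1) and (F2) give an exact sequence
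$$0\to(R_0)_\psi\otimes\mathbb Q_2/\mathbb Z_2\to\pi_{-1}(D(P)/2^\infty)\to T_1^\psi\to0,$$
where $T_1=\operatorname{tors}O_{-2}$. We compare it with the dual of (6.1).

The group $\pi_0(\widehat{KO}\otimes\mathcal E)$ is generated by $2\rho_1$. So the left term pairs with $\Pi_1$ through $R_1^\psi$, by the form $\frac12(-,-)$. This form puts $R_0$ and $R_1$ in perfect duality. Indeed, for $v$ irreducible of real, complex or quaternionic type, the basis elements of $R_0$ are $v$, $v+\bar v$, $2v$, and those of $R_1$ are $2v$, $v+\bar v$, $v$. So the left term maps isomorphically to $(R_1^\psi)^\vee$.

Now suppose $w$ maps to $v'\in T_1^\psi$, and let $a=\partial(\eta v\rho_1)$. Then
$$\int_{BP}wa=(v',v)\,\partial(\eta\xi),$$
where $\xi$ generates $\pi_{-1}((\widehat{KO}\otimes\mathcal E)/2^\infty)\cong\mathbb Z/2$. By Wood's sequence $\eta\xi\ne0$, since $(\widehat{KU}\otimes\mathcal E)/2^\infty$ has no odd homotopy. So the induced pairing of $T_1^\psi$ with $(T_1)_\psi$ is $(-,-)$ modulo $2$, which is perfect. The five lemma finishes the proof. ∎

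### 6.4 Proof of Theorem C

For $n\ne0,-1,-2$, Lemma 4.3 and (4.3) give $\underline\pi_nL_G=\bigoplus_p\underline\pi_nE_p$. Now apply Propositions 4.1 and 6.1.

Let $V_p=\underline\pi_{-1}E_p$. It is levelwise finitely generated and free over $\mathbb Z_p$, because $\pi_{-1}D(P)=(O_0)_\psi$ is the module of coinvariants of a permutation module. Since $\underline\pi_{-2}E_p$ is finite, $V_p\otimes\mathbb Q_p/\mathbb Z_p$ is the maximal divisible part of $\underline\pi_{-1}(E_p/p^\infty)$. Proposition 6.2 therefore identifies $V_p$ with $\operatorname{Hom}(\Omega_p,\mathbb Z_p)$. Here and below, Hom is taken over $\mathbb Z_p$.

The last map in (4.4) is onto, so $\underline\pi_{-1}L_G$ is the kernel of
$$\prod_pV_p\to e\Big(\mathbb Q\otimes\prod_pV_p\Big).$$
This kernel consists of the families of functionals that vanish on the $\Omega_p^{\rm cyc}$.

The map $\chi$ identifies $\mathbb Q\otimes\Pi_1$ with $\mathbb Q\otimes\Pi_0$. Hence $\mathbb Q\otimes\Omega_p\cong\mathbb Q\otimes\underline\pi_0E_p$. By Proposition 4.2, $\Omega_p/\Omega_p^{\rm cyc}$ is free of rank $m_p(H)$ at level $H$. Only finitely many primes contribute, and the formula for $\underline\pi_{-1}L_G$ follows.

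Finally, Lemma 4.3 and (4.3) show that $\underline\pi_{-2}L_G$ is torsion. Since $L_G/p^\infty\simeq E_p/p^\infty$, it is the cokernel of
$$\mathbb Q\otimes\underline\pi_{-1}L_G\to\bigoplus_p\underline\pi_{-1}(E_p/p^\infty).$$
Under our identifications this is the sum of the natural maps $\operatorname{Hom}(\Omega_p/\Omega_p^{\rm cyc},\mathbb Q_p)\to\Omega_p^\vee$. The $p$-th map has image $(\Omega_p/\Omega_p^{\rm cyc})^\vee$, so its cokernel is $(\Omega_p^{\rm cyc})^\vee$. ∎
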